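# Conformal boundary states as exact gapped ground states of the ADE chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Brien, Vernier and Fendley found four points with exact ground states in an $S_3$-invariant chain, and noticed that the eight states match the conformal boundary conditions of the three-state Potts model. We extend this picture to the Temperley–Lieb height chain on every ADE diagram with Coxeter number $h\ge5$. The frustration-free couplings are exactly $h-2$ points on a hyperbola, together with two dimerized half-lines. We find all their ground states. These are matrix product states, one for each conformal boundary condition of the minimal model $\mathcal M(A_{h-2},G)$, and we compute their correlation lengths, overlaps and entanglement spectra exactly. We prove that every point is gapped and lies inside an open gapped region.

## I. Introduction and phase diagram

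An exact ground state, such as that of Affleck, Kennedy, Lieb and Tasaki (AKLT) [1], often explains a whole phase. A striking example is the three-state chain of O'Brien, Vernier and Fendley (OVF) [2]. It has ordered, disordered, "not-$A$" and representation symmetry-protected topological (RSPT) phases, each containing a frustration-free point. The eight ground states at these points are the eight conformal boundary conditions of the critical Potts model.

Here we show that this is the $D_4$ case of a general theorem. Let $G$ be an ADE Dynkin diagram with Coxeter number $h\ge5$, and put
$$[k]=\frac{\sin(\pi k/h)}{\sin(\pi/h)},\qquad n=[2].$$
On a ring of $2L$ sites with $L\ge 3h$, we study
$$H(x,\hat x)=\sum_j\big(x_je_j-e_je_{j+1}-e_{j+1}e_j\big). \tag{1}$$
The $e_j$ are the Temperley–Lieb generators of the height model on $G$, and $x_j=x$ for odd $j$, $x_j=\hat x$ for even $j$. We two-color the vertices as $G_+\cup G_-$ and take the heights on even sites in $G_+$. Write $G^{(r)}=G_+$ for odd $r$ and $G^{(r)}=G_-$ for even $r$. We prove four results.

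1. **Classification.** $H$ is frustration-free if and only if
$$(x,\hat x)=\left(\frac{2[r]}{[r+1]},\ \frac{2[r+1]}{[r]}\right),\qquad r=1,\dots,h-2, \tag{2}$$
or the couplings lie on one of the half-lines $\{\hat x=2n,\ x\le2/n\}$ and $\{x=2n,\ \hat x\le 2/n\}$. The half-lines end at the first and last of the points (2).
2. **Ground states.** At the $r$th point, the Hamiltonian $H_r$ has one matrix product ground state $\Psi_{r,a}$ for each $a\in G^{(r)}$, and these span the ground space. The pairs $(r,a)$ label every conformal boundary condition of $\mathcal M(A_{h-2},G)$ exactly once.
3. **Phases.** $H_r$ has a gap that is uniform in $L$. The gap survives every small finite-range Temperley–Lieb perturbation, and so does the degeneracy as $L\to\infty$.
4. **Transitions.** If $G$ is $A_{2k+1}$, $E_7$ or of type $D$, no gapped path joins $H_r$ to $H_{r+1}$.

Several special cases are known. OVF found the two middle points for $D_4$, one of which Ref. [3] relates to the AKLT chain. Trebst *et al.* found the point $r=2$ for $A_4$, the Fibonacci chain [4]. The unstaggered chain and its dimer states were studied in Ref. [5], and an AKLT point for spin-1 anyons in Ref. [6]. At $n=2$, the points (2) become the special points of the spin-$\frac12$ zigzag chain of Dmitriev, Krivnov and Ovchinnikov [7], where the singlet ground state is degenerate with a ferromagnet. The states $\Psi_{r,a}$ themselves are the integrable boundary conditions of Behrend and Pearce [8]. What is new, to our knowledge, is that all of them are ground states of the single family (1), that the list is complete, and that they lie in stable gapped phases.

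Section II defines the model, and Section III finds the ground states. Section IV proves the gap and its stability, Section V treats the transitions, and Section VI completes the classification.

## II. The model

**Heights and caps.** The orthonormal basis states are paths $(b_0,b_1,\dots)$ on $G$ [9]. We also write $G$ for the adjacency matrix, with Perron vector $G\psi=n\psi$. The cap $c_j$ shortens a path by two steps:
$$c_j|\dots b_{j-1}b_jb_{j+1}b_{j+2}\dots\rangle=\delta_{b_{j-1},b_{j+1}}\sqrt{\psi_{b_j}/\psi_{b_{j-1}}}\;|\dots b_{j-1}b_{j+2}\dots\rangle .$$
It obeys
$$c_jc_j^\dagger=n,\qquad c_jc_{j\pm1}^\dagger=1,\qquad c_ic_j=c_{j-2}c_i,\quad c_ic_j^\dagger=c_{j-2}^\dagger c_i\quad(j\ge i+2). \tag{3}$$
The generators are $e_j=c_j^\dagger c_j$, so that $e_je_{j+1}=c_j^\dagger c_{j+1}$. A *cell* consists of the two steps between consecutive even sites, and an *interval* is a run of consecutive cells.

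**Fusion.** We use three standard facts [8,10].

(a) The matrices defined by $F_1=1$, $F_2=G$ and $F_{s+1}=GF_s-F_{s-1}$ have non-negative entries for $s<h$, while $F_h=0$. They obey $F_s\psi=[s]\psi$ and
$$F_r^2=\sum_{k=0}^{\min(r-1,\,h-r-1)}F_{2k+1}. \tag{4}$$

(b) The Jones–Wenzl projector $\mathsf f_s$ on $s$ steps projects onto the common kernel of $e_1,\dots,e_{s-1}$. It satisfies
$$\mathsf f_{s}=\mathsf f_{s-1}-\frac{[s-1]}{[s]}\,\mathsf f_{s-1}e_{s-1}\mathsf f_{s-1}. \tag{5}$$
The range $E_s(a,b)$ of $\mathsf f_{s-1}$ on paths from $a$ to $b$ has dimension $(F_s)_{ab}$. In particular, $\mathsf f_{h-1}=0$.

(c) Let $\mathcal L_{N,s}$ be the space of $N$-step paths from $1$ to $s$ on $A_{h-1}$, where $\psi_a=[a]$. It is an irreducible module of the Temperley–Lieb algebra. The $N$-step paths from $b$ to $b'$ on $G$ decompose into $(F_s)_{bb'}$ copies of each $\mathcal L_{N,s}$.

**The Potts chain.** For $D_4$, take $G_+$ to be the central vertex. The odd sites then carry the Potts spins $A,B,C$. The OVF Hamiltonian, with couplings $J,f$ and $\lambda>0$, is $3\lambda H(x,\hat x)$, where
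$$\sqrt3\,x=3-f/\lambda,\qquad \sqrt3\,\hat x=3-J/\lambda .$$

**$H$ as a sum of squares.** On the hyperbola $x=2/t^2$, $\hat x=2t^2$ with $t>0$, set $t_j=t$ for odd $j$ and $t_j=1/t$ for even $j$. With $d_j=c_j/t_j$ we have
$$H=\sum_jP_j,\qquad P_j=(d_j-d_{j+1})^\dagger(d_j-d_{j+1}). \tag{6}$$
A state therefore has zero energy precisely when $d_j\Psi$ is independent of $j$. The points (2) correspond to $t^2=[r+1]/[r]$.

On an open chain of $N$ steps we use $\sum_{j=1}^{N-2}P_j$, and denote its kernel by $\mathcal K_N$.

## III. Exact ground states

### A. Counting the zero-energy states

By (c), it suffices to work in one module $\mathcal L_{N,s}$. For $\Psi\in\mathcal K_N$, write $d\Psi$ for the common value of the $d_j\Psi$. From (3),
$$d_i\,d\Psi=d_id_{N-1}\Psi=d_{N-3}d_i\Psi=d_{N-3}\,d\Psi\qquad(i\le N-3),$$
so $d$ maps $\mathcal K_N$ into $\mathcal K_{N-2}$.

This map is injective for $N>s-1$. Indeed, the vectors killed by every $e_j$ form a submodule, and the $e_j$ do not all vanish on the irreducible module $\mathcal L_{N,s}$. Since $\mathcal L_{s-1,s}$ is one-dimensional, each module contains at most one zero-energy state.

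We can write down the candidate. Define $v_0=0$ and $v_a+v_{a-1}=t_a[a]$, which gives
$$v_{2k}=[k]\big([k+1]/t-t[k]\big),\qquad v_{2k-1}=[k]\big(t[k]-[k-1]/t\big). \tag{7}$$
Let $\Omega_N\in\mathcal L_{N,s}$ be the state in which the amplitude of a path is the product of
$$w_a=\frac{v_a}{\sqrt{[a][a+1]}}$$
over its downward steps $a+1\to a$.

The height $a$ at site $j-1$ has the parity of $j$. Summing over the two ways to insert a turn there gives the factor $(v_a+v_{a-1})/[a]=t_j$. The only exception is $a=h-1$, where the upward turn is missing. Hence
$$d_j\Omega_N=\Omega_{N-2}-\frac{v_{h-1}}{t_j}\,\chi_j\,\Omega_{N-2}, \tag{8}$$
where $\chi_j$ projects onto height $h-1$ at site $j-1$.

*Suppose $v_m=0$ for some $m$ with $s\le m\le h-1$.* Then the last term in (8) vanishes. This is immediate for $m=h-1$. For $m<h-1$, a path that reaches $h-1$ must later step from $m+1$ to $m$, and so has zero amplitude. Thus $\Omega_N\in\mathcal K_N$. It is non-zero because repeated application of $d$ gives $\Omega_{s-1}\neq0$.

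*Suppose instead that $v_s,\dots,v_{h-1}$ are all non-zero.* Put $N_0=2h-s-1$. No path with fewer than $N_0-2$ steps reaches height $h-1$, so by (8) the state $\Omega_{N_0-2}$ spans $\mathcal K_{N_0-2}$. Exactly one path $\tau$ with $N_0-2$ steps reaches that height, and it does so at site $h-2$.

If $\mathcal K_{N_0}\ne0$, we can choose $\Psi$ in it with $d\Psi=\Omega_{N_0-2}$. By (8), the difference $X=\Psi-\Omega_{N_0}$ obeys
$$c_jX=0\quad(j\ne h-1),\qquad c_{h-1}X=v_{h-1}\,w_s\cdots w_{h-2}\,|\tau\rangle\ne0 .$$
But the equations for $j=1,\dots,h-2$ give $X=\mathsf f_{h-1}X=0$, a contradiction. Therefore $\mathcal K_{N_0}=0$, and by injectivity $\mathcal K_N=0$ for all $N\ge N_0$.

It remains to find the zeros of (7). We have $v_{2k}=0$ when $t^2=[k+1]/[k]$, and $v_{2k-1}=0$ when $t^2=[k-1]/[k]=[h-k+1]/[h-k]$. The ratio $[r+1]/[r]$ is strictly decreasing in $r$. Thus one of $v_1,\dots,v_{h-1}$ vanishes precisely when $t^2=[r+1]/[r]$ with $1\le r\le h-2$, and the unique zero is then at
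$$m=\min(2r,\ 2h-2r-1).$$
The odd $s\le m$ are exactly those appearing in (4). So for even $N\ge2h-2$ and end heights $b,b'$,
$$\dim\mathcal K_N=\begin{cases}(F_r^2)_{bb'}&\text{if } t^2=[r+1]/[r],\ 1\le r\le h-2,\\ 0&\text{otherwise.}\end{cases} \tag{9}$$

### B. The matrix product states

Fix $t^2=[r+1]/[r]$ and $a\in G^{(r)}$. For adjacent $b\in G_+$ and $b'\in G_-$, define
$$T_{bb'}:E_r(a,b)\to E_{r+1}(a,b')$$
by appending the step $b\to b'$ and applying $\mathsf f_r$. The adjoint selects the paths whose penultimate vertex is $b$ and deletes their last step. Hence $\sum_bT_{bb'}T_{bb'}^\dagger=1$.

Equations (3) and (5) give $c_r\mathsf f_rc_r^\dagger=t^2\,\mathsf f_{r-1}$. In terms of $T$, this says $\sum_{b'}(\psi_{b'}/\psi_b)\,T_{bb'}^\dagger T_{bb'}=t^2$. The real matrices
$$M_{b\to b'}=\Big(\frac{\psi_{b'}}{t^2\psi_b}\Big)^{1/4}T_{bb'},\qquad M_{b'\to b}=M_{b\to b'}^\dagger$$
therefore obey
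$$\sum_{b'\sim b}\sqrt{\psi_{b'}/\psi_b}\;M_{b'\to b}M_{b\to b'}=t^{\pm1}\qquad(b\in G_\pm). \tag{10}$$
After rescaling, these are the relations of a deformed preprojective algebra [11].

For a path $\pi$, let $M_\pi$ be the ordered product of the matrices along it. By (10), applying $c_j$ to $\sum_\pi M_\pi|\pi\rangle$ removes two steps and multiplies by $t_j$. Every matrix element of this sum thus has zero energy. On the ring, so does
$$\Psi_{r,a}=\sum_\pi \operatorname{tr}(M_\pi)\,|\pi\rangle . \tag{11}$$

### C. The transfer matrix

Overlaps between states labeled $a$ and $a'$ are computed by a transfer matrix acting on collections of maps $X_b:E_r(a,b)\to E_r(a',b)$. For one cell it is $\mathbb E=\mathbb A^\dagger\mathbb A$, where
$$(\mathbb AX)_{b'}=\sum_bM^{(a')}_{b\to b'}\,X_b\,M^{(a)\dagger}_{b\to b'} .$$

Identify $|\xi'\rangle\langle\xi|$ with the path $\xi'$ followed by the reverse of $\xi$. Then $\mathbb E$ acts on the space $W_r$ of $(2r-2)$-step paths from $a'$ to $a$ that are killed by every generator except possibly the middle one. Let $C_r:W_{r+1}\to W_r$ be the middle cap. Its adjoint is $(\mathsf f_r\otimes\mathsf f_r)c_r^\dagger=t\,\mathbb A$, so
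$$\mathbb E=t^{-2}\,C_rC_r^\dagger .$$

Now apply (5) to both projectors, with $\kappa=[r-1]/[r]$. This shows that $C_rC_r^\dagger$ is the compression to $W_r$ of
$$c_r(1-\kappa e_{r-1})(1-\kappa e_{r+1})c_r^\dagger=n-2\kappa+\kappa^2e_{r-1}.$$
The compression of $e_{r-1}$ is $C_{r-1}^\dagger C_{r-1}$. Multiplying by $[r]^2$ gives the ladder relation
$$[r]^2C_rC_r^\dagger=[r][r+1]-[r-1][r]+[r-1]^2C_{r-1}^\dagger C_{r-1}, \tag{12}$$
with $C_0=0$.

The operators $C^\dagger C$ and $CC^\dagger$ have the same non-zero spectrum. Moreover, $\ker C_k=E_{2k+1}(a',a)$, which is zero once $2k+1\ge h$. By (12), this kernel produces the eigenvalue $[r][r+1]-[k][k+1]$ of $[r]^2C_rC_r^\dagger$ for $r=k+1,k+2,\dots$. The sequence stops at $r=h-1-k$, where the eigenvalue first vanishes. The full spectrum of $\mathbb E$ is therefore
$$\Lambda_k=1-\frac{[k][k+1]}{[r][r+1]},\qquad\text{with multiplicity }(F_{2k+1})_{aa'}, \tag{13}$$
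for $0\le k\le\min(r-1,h-r-1)$.

The eigenvalue $\Lambda_0=1$ occurs only for $a=a'$, and is then simple. By (10), its normalized eigenvector is
$$X_b=\sqrt{\rho_b}\,\mathbb 1,\qquad \rho_b=\frac{\psi_b}{[r]\psi_a}.$$
Every other eigenvalue lies in $[0,\Lambda]$, where
$$\Lambda=1-\frac{n}{[r][r+1]}<1 .$$
Connected correlations thus decay at least as fast as $\Lambda^\ell$ over $\ell$ cells. Taking the trace of $\mathbb E^L$ gives the exact overlaps
$$\langle\Psi_{r,a}|\Psi_{r,a'}\rangle=\sum_k\Lambda_k^L\,(F_{2k+1})_{aa'} .$$

### D. Completeness

Let $\zeta$ run over real orthonormal bases of all the spaces $E_r(a,b)$ with $b\in G_+$. Each $\zeta$ carries labels $a(\zeta)$ and $b(\zeta)$, and the corresponding weight $\rho_\zeta$. For $a(\zeta)=a(\zeta')$, define a state on $\ell$ cells by
$$|\zeta,\zeta'\rangle_\ell=(\rho_\zeta\rho_{\zeta'})^{-1/4}\sum_\pi\langle\zeta'|M_\pi|\zeta\rangle\,|\pi\rangle ,$$
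where the paths run from $b(\zeta)$ to $b(\zeta')$. By (13), these states are orthonormal up to $O(\Lambda^\ell)$. Here and below, implied constants depend only on $G$ and $r$. Inserting a complete set of states between two factors $M$ gives
$$|\zeta,\zeta''\rangle_{\ell+\ell'}=\sum_{\zeta'}\sqrt{\rho_{\zeta'}}\;|\zeta,\zeta'\rangle_\ell\,|\zeta',\zeta''\rangle_{\ell'} . \tag{14}$$

For large $\ell$ the states are linearly independent. The injective map $d$ sends them to the corresponding states on $\ell-1$ cells, so they are independent for all $\ell\ge h-1$. Exactly $(F_r^2)_{bb'}$ of them have end heights $b,b'$. By (9), they form a basis of $\mathcal K_{2\ell}$.

Now cut a chain into blocks of at least $h-1$ cells. Introduce an auxiliary space with orthonormal basis
$$|\zeta_1,\zeta_1';\ \zeta_2,\zeta_2';\ \dots\rangle,\qquad a(\zeta_i)=a(\zeta_i'),\quad b(\zeta_i')=b(\zeta_{i+1}).$$
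Let $\Gamma$ send each basis vector to the corresponding product of block states. Then $\Gamma$ is a bijection onto the states with zero energy inside every block.

By (14), such a state also has zero energy across the $i$th junction precisely when its preimage lies in the range of the projector
$$Z_i=\sum_a|\rho_a\rangle\langle\rho_a|,\qquad|\rho_a\rangle=\sum_{a(\zeta)=a}\sqrt{\rho_\zeta}\;|\zeta,\zeta\rangle ,$$
which acts on the pair $(\zeta_i',\zeta_{i+1})$. Different $Z_i$ act on different pairs and preserve the labels $a$, so they commute.

On a ring cut into three blocks, the joint range of the $Z_i$ has one basis vector for each $a$, and its image is $\Psi_{r,a}$. The states (11) are thus a basis of the ground space.

### E. Connection to conformal boundary conditions

The conformal boundary conditions of $\mathcal M(A_{h-2},G)$ are the pairs $(r,a)$ with $1\le r\le h-2$ and $a\in G$, subject to the identification
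$$(r,a)\sim(h-1-r,\ \bar a),$$
where $a\mapsto\bar a$ is the permutation $F_{h-1}$ [8,12].

This permutation changes the color of $a$ exactly when $h$ is odd. The map $r\mapsto h-1-r$ changes the parity of $r$ exactly when $h$ is even. Each class therefore has exactly one representative with $a\in G^{(r)}$, which completes the proof of result 2.

The agreement goes beyond labels. Up to normalization, the entries of $M$ are the boundary edge weights of Behrend and Pearce, who argue that these weights realize the boundary condition $(r,a)$ in the scaling limit [8].

## IV. The phases

Table I gives the results for $D_4$. The points $r=1$ and $r=4$ do not appear in Ref. [2]. The half-lines starting from them run out to the two $\lambda=0$ Potts points used there.

| $r$ | $(f,J)/\lambda$ | Ground states | Ring degeneracy | Open degeneracy | $\Lambda$ |
|---|---|---|---|---|---|
| 1 | $(1,-3)$ | disordered | 1 | 1 | 0 |
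| 2 | $(0,-1)$ | not-$A$ | 3 | 3 | 1/2 |
| 3 | $(-1,0)$ | RSPT | 1 | 4 | 1/2 |
| 4 | $(-3,1)$ | ordered | 3 | 3 | 0 |

*Table I. The frustration-free points of the $S_3$-invariant chain.*

For general $G$, (14) becomes a Schmidt decomposition as both lengths grow. The entanglement spectrum at an even site therefore consists of the weights $\psi_b/([r]\psi_a)$, with multiplicities $(F_r)_{ab}$. The RSPT doublet is the entry $2$ of $F_3$ at the central vertex of $D_4$.

### A. The gap

We follow the method of Refs. [13,14]. Cut a long ring or interval into at least four blocks, each having between $\ell$ and $2\ell$ cells. Let $\Pi_I$ project onto the zero-energy states on an interval $I$. Projectors on intervals with no common cell commute, because neither changes its end heights.

For three consecutive blocks, $\Gamma^\dagger\Gamma=1+O(\Lambda^\ell)$. Hence
$$\Pi_{12}\Pi_3=\Gamma Z_1\Gamma^\dagger,\qquad \Pi_1\Pi_{23}=\Gamma Z_2\Gamma^\dagger,\qquad \Pi_{123}=\Gamma Z_1Z_2\Gamma^\dagger ,$$
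each up to $O(\Lambda^\ell)$. Since $\Pi_{12}\Pi_{23}=(\Pi_{12}\Pi_3)(\Pi_1\Pi_{23})$, we can fix $\ell$ so large that
$$\|\Pi_{12}\Pi_{23}-\Pi_{123}\|\le\tfrac14 .$$

Put $Q_i=1-\Pi_{i,i+1}$. By the two-projector inequality of Ref. [13], this bound implies
$$Q_iQ_{i+1}+Q_{i+1}Q_i\ge-\tfrac14(Q_i+Q_{i+1}).$$
All other pairs commute, so $(\sum Q_i)^2\ge\frac12\sum Q_i$.

Let $\gamma>0$ be the smallest non-zero energy on any interval of at most $4\ell$ cells. Every $P_j$ lies in one or two of the double blocks. Thus $H_r\ge\frac\gamma2\sum Q_i$, and both sides have the same kernel. The gap is therefore at least
$$\Delta=\gamma/4$$
on every interval and on every ring with $L\ge4\ell$.

On the first half-line of result 1, the Hamiltonian is
$$H_1+(2/n-x)\sum_{j\text{ odd}}(n-e_j)+\text{const}.$$
The added terms are non-negative and annihilate the dimer states $\Psi_{1,a}$. The ground states and the gap bound are thus unchanged. The other half-line is related by a one-site translation.

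### B. Correlations

Let $\mathcal A_I$ be the algebra generated by the $e_j$ in the interior of an interval $I$. For $X\in\mathcal A_I$, set
$$\omega_a(X)=\sum_{a(\zeta)=a(\zeta')=a}\rho_\zeta\rho_{\zeta'}\,\langle\zeta,\zeta'|X|\zeta,\zeta'\rangle .$$
Because $\sqrt\rho$ is a normalized fixed point of $\mathbb E$, we have $\omega_a(1)=1$ for every length of $I$.

The algebra $\mathcal A_I$ is spanned by diagrams $c_\alpha^\dagger c_\beta$, where $c_\alpha$ and $c_\beta$ are products of equally many caps. Each cap shortens the state and contributes its factor $t_j$. Writing $t_\alpha,t_\beta$ for the products of these factors, we get
$$\omega_a(c_\alpha^\dagger c_\beta)=t_\alpha t_\beta .$$
This formula gives every Temperley–Lieb correlator. It is independent of $a$, so we write $\omega$ for $\omega_a$.

Extend $I$ by $\ell\ge h$ cells on each side to an interval $I'$, and apply (14) twice. The two outer factors are orthonormal up to $O(\Lambda^\ell)$, so
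$$\|\Pi_{I'}X\Pi_{I'}-\omega(X)\Pi_{I'}\|\le C\Lambda^\ell\|X\| , \tag{15}$$
with $C$ independent of $I$.

### C. Stability

Let $V=\sum_jV_j$, where $V_j$ is a Hermitian polynomial in $e_j,\dots,e_{j+R}$ with $\|V_j\|\le1$. We prove the following statement.

*There are $\epsilon_0>0$ and $L_0$, depending only on $G$, $r$ and $R$, such that for $|\epsilon|\le\epsilon_0$ and $L\ge L_0$, the lowest $|G^{(r)}|$ levels of $H(\epsilon)=H_r+\epsilon V$ lie at least $\Delta/2$ below all the others. Their splitting vanishes faster than any power of $L$.*

In particular, each point (2) lies in an open gapped region of the $(x,\hat x)$ plane.

The method is that of Ref. [15]. We give the proof because the heights distinguish our ground states locally, and the symmetry relating them is in general not a group. Below, $\eta$ denotes a non-increasing function that decays faster than any power. It may change from line to line, but is independent of $L$, $j$ and $\epsilon$.

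Assume first that the separation is at least $\Delta/2$ for all couplings between $0$ and $\epsilon$. Let $\Pi(\epsilon)$ project onto the low levels. Quasi-adiabatic continuation [16] supplies real functions $u_0,u_1$, decaying faster than any power and with $\int u_0=1$. Define
$$\mathcal F^{(i)}_\epsilon(X)=\int u_i(\tau)\,e^{i\tau H(\epsilon)}Xe^{-i\tau H(\epsilon)}\,d\tau .$$
Then $\mathcal F^{(0)}_\epsilon(X)$ commutes with $\Pi(\epsilon)$ for every $X$. Also, the unitary solving $\partial_\epsilon U=i\mathcal F^{(1)}_\epsilon(V)U$ with $U(0)=1$ obeys $\Pi(\epsilon)=U\Pi(0)U^\dagger$. Thus
$$U^\dagger H(\epsilon)U=H_r+\sum_jX_j,\qquad X_j=U^\dagger\mathcal F^{(0)}_\epsilon(P_j+\epsilon V_j)U-\mathcal F^{(0)}_0(P_j),$$
and each $X_j$ commutes with $\Pi(0)$.

Let $I_k$ be the interval of $2k+1$ cells centered at the cell of $j$, for $k\le K=\lfloor L/4\rfloor$. Define $X_j^{(k)}$ by the same formulas, with all terms outside $I_k$ dropped. By construction it lies in $\mathcal A_{I_k}$. The standard Lieb–Robinson estimates for these maps [16] give
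$$\|X_j\|\le C|\epsilon|,\qquad\|X_j-X_j^{(k)}\|\le\eta(k).$$
These estimates apply because the $e_j$ extend by zero to three-site operators on an unconstrained chain.

Fix a normalized ground state $\phi$ of $H_r$ and put $\bar X_j=X_j-\langle\phi|X_j|\phi\rangle$. Applying (15) to $X_j^{(\lfloor K/2\rfloor)}$, and using $[X_j,\Pi(0)]=0$, gives
$$\|\bar X_j\Pi(0)\|\le\eta(L). \tag{16}$$
Next take $Y=X_j^{(k)}-\langle\phi|X_j|\phi\rangle$ and apply (15) to $Y^\dagger Y$. This gives
$$\|Y\Pi_{I_{2k}}\|^2\le\|Y\phi\|^2+\eta(k)\le\eta(k).$$
Hence $\|\bar X_j\Pi_{I_k}\|\le\eta(k)$. Taking the geometric mean with $\|\bar X_j\|\le2C|\epsilon|$ yields
$$\|\bar X_j\Pi_{I_k}\|\le\sqrt{|\epsilon|}\,\eta(k).$$

Let $\Theta_1,\dots,\Theta_{K+1}$ be the successive differences of the decreasing projectors
$$1,\ \Pi_{I_1},\ \dots,\ \Pi_{I_K},\ \Pi(0).$$
The last bound gives $\|\Theta_k\bar X_j\Theta_{k'}\|\le\sqrt{|\epsilon|}\,\eta(\max(k,k'))$. The gap of Section IV A gives $\Theta_k\le H_{I_k}/\Delta$, where $H_{I_k}$ is the open Hamiltonian on $I_k$ and $H_{I_{K+1}}$ means $H_r$. By Cauchy–Schwarz,
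$$\pm\bar X_j\big(1-\Pi(0)\big)\le\sqrt{|\epsilon|}\sum_k\eta(k)\,\Theta_k\le\frac{\sqrt{|\epsilon|}}{\Delta}\sum_k\eta(k)\,H_{I_k}.$$
When we sum over $j$, each $P_i$ occurs $O(k)$ times in the $k$th term. The total is therefore at most $C\sqrt{|\epsilon|}\,H_r$.

After a constant shift, the low levels lie within $2L\eta(L)$ of zero, by (16). All other levels lie above $(1-C\sqrt{|\epsilon|})\Delta$. For suitable $\epsilon_0$ and $L_0$, the separation is thus at least $3\Delta/4$.

At fixed $L$ the levels are continuous in $\epsilon$, so the separation can never fall to $\Delta/2$ while $|\epsilon|\le\epsilon_0$. This removes the initial assumption and proves result 3.

## V. The phase transitions

The degeneracy on the ring alternates between $|G_+|$ and $|G_-|$ as $r$ increases. These numbers differ for $A_{2k+1}$, for $E_7$ and for every diagram of type $D$.

Call the smaller number $g$. Along any continuous path from $H_r$ to $H_{r+1}$, the excitation energy of the $(g+1)$th level is zero at one end and at least $\Delta$ at the other, where $\Delta$ is the smaller of the two gap bounds. It therefore takes every value in between, for every large $L$. No such path can keep a uniform gap above a nearly degenerate ground space. This proves result 4, and shows that the hyperbola crosses at least $h-3$ transitions for these diagrams.

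The count does not distinguish $r$ from $r+2$. For close relatives of the $S_3$ chain, Jones, Fendley, Tantivasadakarn and Verresen show that such regions can be joined in a larger space of Hamiltonians, and describe them as distinct quasi-phases [17].

## VI. The full set of frustration-free couplings

We call $H$ frustration-free if it can be written as $\sum_jH_j$, with
$$H_j=\alpha_je_j+\beta_je_{j+1}-e_je_{j+1}-e_{j+1}e_j,\qquad\alpha_j+\beta_{j-1}=x_j ,$$
so that a single state $\Psi$ minimizes every $H_j$. The lowest eigenvalue is a concave function of the coefficients. Averaging over translations therefore lets us take $\alpha_j,\beta_j$ to have period two.

Define
$$B_j=\begin{pmatrix}\alpha_j&-1\\-1&\beta_j\end{pmatrix},\qquad S=\begin{pmatrix}n&1\\1&n\end{pmatrix}>0 .$$
On vectors $c_j^\dagger\Phi+c_{j+1}^\dagger\Phi'$, the operator $H_j$ acts as the matrix $B_jS$. Its eigenvalues have the same signs as those of $B_j$. On the orthogonal complement $H_j$ vanishes, and this complement is non-zero because $F_4\ne0$. There are three cases.

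**$B_j$ is positive definite for one parity of $j$.** Then every generator annihilates $\Psi$, contradicting $\mathsf f_{h-1}=0$.

**$B_j$ is non-negative and singular for both parities.** Then $\alpha_j>0$, $\beta_j=1/\alpha_j$ and $c_{j+1}\Psi=\alpha_jc_j\Psi$. It follows that $\langle e_{j+1}\rangle=\alpha_j^2\langle e_j\rangle$. These expectation values do not all vanish, so going around the ring gives $\alpha_j\alpha_{j+1}=1$. Hence $H_j=P_j$ for some $t$, and (9) forces one of the points (2).

**$B_j$ has a negative eigenvalue for one parity, say odd $j$.** The lowest eigenvalue of $B_jS$ is simple. Otherwise $B_j$ would be a negative multiple of $S^{-1}$, and would have positive off-diagonal entries. So there are real $\mu,\nu$ such that $\Psi$ lies in the range of
$$N_j=\mu c_j^\dagger+\nu c_{j+1}^\dagger$$
for every odd $j$.

We claim that $\mu\nu=0$. Suppose not, and consider the equation $N_1\Phi=N_3\Phi'$ on five steps, one module at a time.

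- In $\mathcal L_{5,6}$, if it occurs, both ranges are zero.
- In $\mathcal L_{5,4}$, (3) gives $N_1^\dagger N_3=\mu\nu$, whereas $N_j^\dagger N_j=n(\mu^2+\nu^2)+2\mu\nu$. The latter exceeds $|\mu\nu|$ because $n>3/2$, so $\Phi=0$.
- In $\mathcal L_{5,2}$, the five link patterns form a basis because $h\ge5$. Write $\Phi=p\,(12)+q\,(23)$ and $\Phi'=p'(12)+q'(23)$, where brackets list the paired steps. The coefficients of $(14)(23)$, $(25)(34)$ and $(23)(45)$ give $p\nu=0$, $q'\mu=0$ and $q\nu=q'\nu$. Again $\Phi=0$.

Thus $\Psi=0$, a contradiction, and the claim follows.

The state is therefore dimerized on one sublattice, say $e_i\Psi=n\Psi$ for odd $i$. Take a term containing $\alpha e_i+\beta e_{i'}$, with $i'=i\pm1$. It maps $c_i^\dagger\Phi$ to
$$(n\alpha-1)\,c_i^\dagger\Phi+(\beta-n)\,c_{i'}^\dagger\Phi .$$
The dimer state is an eigenstate exactly when $\beta=n$. The eigenvalues of the term are then $n\alpha-1$, $n^2-1$ and $0$, so the dimer state is a minimizer exactly when $\alpha\le1/n$.

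Adding the two terms that contain each generator gives $\hat x=2n$ and $x\le2/n$. Dimers on the other sublattice give the other half-line. Conversely, the dimer states minimize every term on these half-lines, and Section III supplies zero-energy states at all the points (2). This proves result 1.

## VII. Conclusions

For every ADE diagram with $h\ge5$, one two-parameter chain has all the $(r,a)$ boundary states of the corresponding minimal model as exact ground states. They are grouped into $h-2$ stable gapped regions, and there are no other frustration-free couplings beyond the two dimer half-lines. The four regions and eight states of the $S_3$-invariant chain form the case $D_4$.

Some questions remain open. Our gap bound involves a finite-size constant that we have not evaluated. We have not shown how far the gapped regions extend, nor determined the universality class of the transitions. For $D_4$, those conclusions still rest on the field theory and numerics of Ref. [2].
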